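\documentclass[aps,prd,twocolumn,nofootinbib,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newcommand{\gaga}{\gamma\gamma}

\begin{document}

\title{QCD limits on the two-photon decay of $X(6900)$ and on its signal in light-by-light scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The all-charm tetraquark $X(6900)$ has been proposed as the origin of an excess in the ATLAS data on light-by-light scattering. This would require a two-photon width of 45--67~keV. We derive a partial-wave sum rule that bounds the two-photon width of an all-charm resonance by the smeared $\gaga\to c\bar c$ cross section of the same spin and parity. The bound uses no wave function or branching ratio. It allows for arbitrary interference with neighboring resonances and with a constant background. With leading-order QCD input and a smearing width of 0.5~GeV, we find $\Gamma_{\gaga}\le5.9$~keV for the measured assignment $2^{++}$, and limits of 5--7~keV for the spin-0 scenarios of the earlier fit. The resonant contribution to the ATLAS fiducial cross section is then at most 2.2~nb for $X(6900)$, and 11~nb for $X(6600)$, $X(6900)$ and $X(7100)$ together, against an excess of 44~nb. Higher-order corrections, not computed here, would have to multiply the input by at least five to restore the fitted widths.
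\end{abstract}

\maketitle

\section{Introduction}

Light-by-light (LbL) scattering has been observed in ultraperipheral Pb--Pb collisions at the LHC \cite{ATLAS,CMSLbL}. The ATLAS fiducial cross section, $120\pm22$~nb, lies above the lowest-order prediction of 76~nb, mainly at diphoton masses of 5 to 10~GeV. Biloshytskyi \emph{et al.}~\cite{Bilo} showed that the difference can be described by a spin-0 $X(6900)$, the di-$J/\psi$ resonance found by LHCb \cite{LHCb}. Their fit gives a two-photon width $\Gamma_{\gaga}$ of 45 or 67~keV, depending on the total width.

Since then, higher-order corrections to the continuum have been computed \cite{Ajjath,Bargiela}. CMS has resolved the di-$J/\psi$ structure into three interfering states \cite{CMSfamily}, with $J^{PC}=2^{++}$ strongly favored \cite{CMSspin}. Their two-photon widths remain unsettled. Nonrelativistic QCD (NRQCD) with quark-model wave functions gives a fraction of a keV \cite{Sang,Chen}. A diquark model constrained by the helicity sum rule gives values of up to about 80~keV \cite{KV}. All these predictions depend on a model of the tetraquark.

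\begin{table}[b]
\centering
\begin{tabular}{c|c|c|c|c|c}
\hline\hline
$J^{PC}$ & $M$ & $\Gamma$ & $\Gamma_{\gaga}^{\max}/K$ & $\sigma_R^{\max}/K^2$ & Fit \cite{Bilo}\\
 & [MeV] & [MeV] & [keV] & [nb] & [keV]\\
\hline
$2^{++}$ & 6593 & 446 & 8.5 & 1.4 & \\
$2^{++}$ & 6847 & 135 & 5.9 & 2.2 & \\
$2^{++}$ & 7173 & 73 & 5.0 & 2.8 & \\
\hline
$0^{++}$ ($0^{-+}$) & 6886 & 168 & 5.9 (6.9) & 0.4 (0.6) & $67^{+15}_{-19}$\\
$0^{++}$ ($0^{-+}$) & 6905 & 80 & 5.4 (6.2) & 0.7 (1.0) & $45^{+11}_{-14}$\\
\hline\hline
\end{tabular}
\caption{\label{tab:main} Upper limits on the two-photon width and on the resonant fiducial cross section, for $\delta=0.5$~GeV. The factor $K$, defined in Eq.~\eqref{K}, equals 1 at leading order. The upper rows are the three interfering states of Ref.~\cite{CMSfamily}. The lower rows are the two single-resonance scenarios of Ref.~\cite{Bilo}. Central masses and widths are used.}
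\end{table}

In this work we obtain upper limits that do not depend on the internal structure of the states. They are collected in Table~\ref{tab:main}. The idea of bounding two-photon widths through the charm-quark LbL amplitude is due to Novikov \emph{et al.}~\cite{Novikov}, and the forward LbL sum rules have been applied to charmonium in Refs.~\cite{PPV,DV}. Those relations use the amplitude near zero energy and are dominated by the lowest levels. To reach 7~GeV we adapt the smearing method of Poggio, Quinn and Weinberg \cite{PQW} to a single LbL partial wave, and we bound the residues of overlapping poles in terms of the smeared spectral function. We are not aware of a published limit of this kind for the $X$ states.

We first derive the sum rule and the bound (Sec.~\ref{sec:sumrule}). We then evaluate the limits on the widths (Sec.~\ref{sec:widths}) and on the LbL cross section (Sec.~\ref{sec:LbL}), compare with model estimates (Sec.~\ref{sec:models}), and conclude (Sec.~\ref{sec:concl}).

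\section{Partial-wave sum rule for light-by-light scattering}
\label{sec:sumrule}

Consider the part of the LbL amplitude in which all four photons couple to the charm current. It is the four-point function of a conserved current and obeys unitarity on its own. It contains the two-photon decay of an all-charm state, apart from diagrams in which the photons attach to a light-quark loop. These are of relative order $\alpha_s^2$ and are neglected.

We normalize the helicity amplitudes as in Ref.~\cite{Bilo} and expand
\begin{subequations}
\begin{align}
M_{++\pm\pm}&=16\pi\sum_J(2J+1)\big(T_0^{J+}\pm T_0^{J-}\big)P_J(\cos\theta),\\
M_{+-+-}&=16\pi\sum_J(2J+1)\,T_2^{J}\,d^J_{22}(\theta).
\end{align}
\end{subequations}
The subscript is the total helicity $\Lambda=0,2$, and the superscripts give spin and parity. For each wave $T$, unitarity gives
\begin{equation}
\rho(s)\equiv\Im T(s)=\frac{s\,\sigma_\Lambda^{JP}(s)}{16\pi(2J+1)}\ge0,
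\label{rho}
\end{equation}
where $\sigma_\Lambda^{JP}$ is the $\gaga$-fusion cross section in that wave. A resonance is a pole,
\begin{equation}
T\simeq\frac{r}{p-s},\quad p=M^2-iM\Gamma,\quad |r|=M\Gamma_{\gaga}^{(\Lambda)},
\label{pole}
\end{equation}
and $\Gamma_{\gaga}=\Gamma_{\gaga}^{(0)}+\Gamma_{\gaga}^{(2)}$.

Unlike the forward amplitude, a partial wave has a left-hand cut with a discontinuity of indefinite sign. We avoid this cut by staying in the first quadrant of the $s$ plane, which the variable
\begin{equation}
x=s^2
\end{equation}
maps onto the upper half-plane. Our first assumption is the usual one of partial-wave dispersion theory:

\smallskip
(i) $T$ is analytic in this quadrant and grows no faster than $|s|^a$, with $a<2$.
\smallskip

Take $z=x_0+i\Delta$ with $\Delta>0$, and apply Cauchy's theorem to $T(x)[(x-z)^{-1}-(x-z^*)^{-1}]$. The large arc drops out, leaving
\begin{equation}
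T(z)=\int_{-\infty}^{\infty}\!dx\,P_z(x)\,T(x),\quad P_z(x)=\frac{\Delta/\pi}{|x-z|^2}.
\label{poisson}
\end{equation}
The imaginary part is the sum rule
\begin{equation}
\bar\rho\equiv\int_0^\infty\! dx\,P_z\,\rho=\Im T(z)-\int_{-\infty}^0\!dx\,P_z\Im T .
\label{sumrule}
\end{equation}
Its left-hand side is a positive average over the physical spectrum. Its right-hand side involves only the complex point $z$ and the imaginary $s$ axis. That axis reaches the real one only at $s=0$, far below the charm threshold. The right-hand side is therefore accessible to perturbative QCD.

Next we relate $\bar\rho$ to the residues. In the variable $x$ the poles lie at
\begin{equation}
q_j=p_j^2=x_j-i\gamma_j,\qquad \gamma_j=2M_j^3\Gamma_j .
\end{equation}
Any determination of a partial width needs a line shape. We use a general one:

\smallskip
(ii) In a window $x_a<x<x_b$ containing the resonances, $\rho$ is the sum of
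\begin{equation}
\rho_R(x)=\sum_f|A_f(x)|^2,\quad A_f=b_f+\sum_{j=1}^n\frac{c_{fj}}{q_j-x},
\label{shape}
\end{equation}
and a non-negative remainder that has no poles at the $q_j$.
\smallskip

The sum runs over any number of hadronic final states $f$. The couplings $c_{fj}$ and the coherent backgrounds $b_f$ are arbitrary complex constants. Outside the window only $\rho\ge0$ is used.

To study resonance $i$ we choose
\begin{equation}
z=x_i+i\Delta,\qquad \Delta=4M_i^3\delta,
\end{equation}
which corresponds to the complex energy $\sqrt s\simeq M_i+i\delta$. It is convenient to count $q_0=z^*$ as one more pole, with $x_0=x_i$ and $\gamma_0=\Delta$. Define
\begin{subequations}
\label{defs}
\begin{align}
O_i&=\prod_{j\ge1,\;j\ne i}\frac{|q_i-q_j^*|}{|q_i-q_j|},\qquad g=\frac{\Gamma_i}{2\delta},\\
\eta_k&=\frac1\pi\Big(\arctan\frac{\gamma_k}{x_k-x_a}+\arctan\frac{\gamma_k}{x_b-x_k}\Big),
\end{align}
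\end{subequations}
and $\eta=\sum_{k=0}^n\eta_k$. The factor $O_i$ measures the overlap with the other resonances, and $\eta_k$ is the fraction of the $k$th Lorentzian outside the window. Our central result, proved in Appendix~\ref{app:proof}, is that for $\eta<1$
\begin{subequations}
\label{bound}
\begin{align}
&\Gamma^{(\Lambda)}_{\gaga,i}\le2\delta\,C_i\,\bar\rho,\\
&C_i=(1+g)^2\,O_i\Big(\frac12+\frac{\eta_i}{1-\eta}\Big)+\frac{|1-g^2|}{2}.
\end{align}
\end{subequations}
The constant $C_i$ depends only on $\delta$, the window, and the measured masses and total widths. For one resonance, $g<1$ and negligible tails, the bound reduces to
\begin{equation}
\Gamma^{(\Lambda)}_{\gaga}\le(2\delta+\Gamma)\,\bar\rho .
\end{equation}
In words, a resonance cannot absorb more photon pairs than the quarks do in an energy interval of order $\delta$.

\section{Limits on the two-photon widths}
\label{sec:widths}

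Each order of perturbation theory obeys Eq.~\eqref{sumrule} separately. The perturbative value of the right-hand side is thus the average of the perturbative spectral function. At leading order this function comes from $\gaga\to c\bar c$:
\begin{equation}
\rho^{\rm LO}=\rho_*\,h(\beta),\quad \rho_*=\frac{N_cQ_c^4\alpha^2}{4}=7.89\times10^{-6},
\label{LO}
\end{equation}
with $\beta=(1-4m_c^2/s)^{1/2}$. The functions $h^{JP}_\Lambda$ are derived in Appendix~\ref{app:born}. Denoting their averages with $P_z$ by $\bar h$, we write
\begin{equation}
\bar\rho=K\rho_*\bar h .
\label{K}
\end{equation}
This defines $K$, which contains all higher-order and power corrections. Equation~\eqref{bound} becomes
\begin{equation}
\Gamma_{\gaga}\le 7.89\ {\rm keV}\times\frac{\delta}{0.5\ {\rm GeV}}\,C\,\bar h\,K .
\label{master}
\end{equation}
For $2^{++}$ the two helicities are added. We use a common $K$ for both, since $\Lambda=0$ carries only 8\% of $\bar h$.

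We take $\delta=0.5$~GeV and $m_c=1.27$~GeV. The window is $5<\sqrt s<10$~GeV, the range in which the excess was fitted. For $X(6900)$ as a member of the CMS triplet, the Appendices give $C=1.42$ and $\bar h=0.53$. Hence
\begin{subequations}
\label{result}
\begin{align}
\Gamma(X(6900)\to\gaga)&\le5.9\,K\ {\rm keV},\\
B(X(6900)\to\gaga)&\le4.4\,K\times10^{-5}.
\end{align}
\end{subequations}
With the same poles, the assignments $0^{++}$, $0^{-+}$ and $2^{-+}$ would give $6.9K$, $8.0K$ and $0.6K$~keV. The other cases are listed in Table~\ref{tab:main}. For $K=1$, the widths fitted in Ref.~\cite{Bilo} exceed their limits by factors of 7 to 11. Even the lower ends of the fitted $1\sigma$ intervals require $K\ge5$.

The dependence on our choices is moderate. Narrowing the window to 6--8~GeV raises Eq.~\eqref{result} by 9\%. Taking $m_c=1.5$~GeV lowers it by about 15\%. Doubling $\delta$ to 1~GeV raises the limit to $10K$~keV.

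Equation~\eqref{bound} is an exact consequence of (i), (ii) and unitarity. The statement that $K$ is close to 1 is not: as in any QCD sum rule, it relies on perturbation theory. It is supported by the following observations.

First, the point $z$ has $\Im s\simeq7$~GeV$^2$. This is more than twice the value used in Ref.~\cite{PQW} to smear the charm region of $e^+e^-$ annihilation. At 7--10.5~GeV that process agrees with perturbative QCD even without smearing \cite{CLEO}.

Second, the $O(\alpha_s)$ corrections to $\gaga\to Q\bar Q$ are known for both helicities \cite{Kamal}. For $\sqrt s/2m_Q\simeq2$--4, which includes our value of 2.7, the corrected cross sections at $30^\circ<\theta<150^\circ$ do not exceed the leading-order ones. They are not our partial waves, but they show no large enhancement.

Third, the bound can be tested on the $\eta_c$, at threshold, where corrections should be largest. There $C\simeq1$ and $\bar h\simeq0.66$, so the limit is $5.2K$~keV. The measured width is about 5~keV \cite{PDG}. The state that dominates its channel thus just saturates the leading-order bound.

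We regard $K\le1.5$ as a reasonable allowance. It gives $\Gamma_{\gaga}<9$~keV for $X(6900)$.

\section{Limits on the light-by-light signal}
\label{sec:LbL}

In the narrow-resonance approximation, the squared resonant amplitude contributes
\begin{equation}
\sigma_R=\kappa\,(2J+1)\,\frac{\sum_{\Lambda\Lambda'}a_{\Lambda\Lambda'}\Gamma^{(\Lambda)}_{\gaga}\Gamma^{(\Lambda')}_{\gaga}}{\Gamma}
\label{sigmaR}
\end{equation}
to the fiducial cross section. Here $\kappa$ is the product of the $\gaga$ luminosity and the acceptance for an isotropic decay, and $a_{\Lambda\Lambda'}$ is the acceptance relative to the isotropic case.

We take $\kappa$ from the literature. The fit of Ref.~\cite{Bilo} adds 45~nb for $\Gamma_{\gaga}^2/\Gamma\simeq26$~eV, which gives $\kappa\simeq1.7$~nb/eV. Independently, the production cross sections of Ref.~\cite{Chen} at $\sqrt{s_{NN}}=5.5$~TeV amount to 3.1--2.5~nb/eV for masses of 6.54--6.94~GeV, before any cuts. The ATLAS cut $p_T>2.5$~GeV alone reduces this to 2.0--1.8~nb/eV. We use the upper value, $\kappa=2.0$~nb/eV, throughout.

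For spin 0 we have $a_{00}=1$. For spin 2 the angular distributions, normalized to unit mean, are
\begin{align}
w_{22}&=\tfrac5{16}(1+6c^2+c^4),\nonumber\\
w_{02}&=\tfrac{15}8(1-c^2)^2,\qquad w_{00}=5P_2(c)^2,
\end{align}
with $c=\cos\theta$. The acceptance of the $p_T$ and pseudorapidity cuts is a non-increasing function of $|c|$. For all three states it vanishes beyond $|c|=0.72$. It is therefore a positive superposition of step functions, and $a_{\Lambda\Lambda'}$ cannot exceed the largest mean of $w_{\Lambda\Lambda'}$ over an interval $[0,c_0]$ with $c_0\le0.72$. This gives
\begin{equation}
a_{22}\le0.65,\qquad a_{02}\le\tfrac{15}{8},\qquad a_{00}\le\tfrac54 .
\end{equation}
Equation~\eqref{sigmaR} increases with both helicity widths, so we insert the limit on each. The sum in its numerator is then at most $0.84\,(\Gamma^{\max}_{\gaga})^2$, and
\begin{equation}
\sigma_R\big(X(6900)\big)\le2.2\,K^2\ {\rm nb}.
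\label{single}
\end{equation}

Reference~\cite{Bilo} suggested that several resonances might share the excess. The three $2^{++}$ states interfere, and their cross terms are controlled by
\begin{equation}
\bigg|\int_{-\infty}^{\infty}\frac{dx}{(q_j^*-x)(q_k-x)}\bigg|=\frac{2\pi}{|q_j^*-q_k|}.
\end{equation}
For arbitrary phases of the residues, it follows that
\begin{equation}
\sigma_R\le\sum_{j,k}\frac{2\sqrt{\gamma_j\gamma_k}}{|q_j^*-q_k|}\sqrt{\sigma_{R,j}\,\sigma_{R,k}} .
\end{equation}
Ordering the states by mass, the off-diagonal coefficients for $jk=12$, $23$ and $13$ are 0.64, 0.29 and 0.28. With Table~\ref{tab:main} we obtain
\begin{equation}
\sigma_R(\text{three states})\le11\,K^2\ {\rm nb}.
\label{family}
\end{equation}
The 6--8~GeV window would give $15K^2$~nb. This limit is not sharp, because each state has been allowed to exhaust the sum rule by itself. Even so, reaching the central excess of 44~nb takes $K\simeq2$ in Eq.~\eqref{family}, and $K\simeq4.5$ in Eq.~\eqref{single}.

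Equations~\eqref{single} and \eqref{family} do not include the interference with the continuum, which is linear in $T$. For any weight of the form $w(x)=\int dx'\,\nu(x')P_{x'+i\Delta}(x)$, Eq.~\eqref{poisson} gives
\begin{equation}
\int dx\,w(x)\,T(x)=\int dx'\,\nu(x')\,T(x'+i\Delta).
\end{equation}
To the extent that the luminosity, acceptance and continuum are smooth on the scale $\delta$, the interference is thus fixed by the amplitude at complex energy. It is then already part of the quark-loop prediction, and adding a resonance to the full loop counts it twice.

If the term is kept nevertheless, the Cauchy--Schwarz inequality limits its pole part to
\begin{equation}
|\sigma_{\rm int}|\le2\Big(\sigma_R\,\frac{\pi\Gamma}{2}\,\frac{d\sigma_{\rm cont}}{dm_{\gaga}}\Big)^{1/2}.
\end{equation}
A generous value for the continuum is 20~nb/GeV, which would place the entire 76~nb within 4~GeV. For $X(6900)$ this gives $6K$~nb, still far short of the excess.

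\section{Comparison with model estimates}
\label{sec:models}

Vector-meson dominance gives branching ratios of $(3\text{--}6)\times10^{-6}$ in Ref.~\cite{Bilo}, and smaller values in Ref.~\cite{Esposito}. The NRQCD calculation of Ref.~\cite{Chen} gives 0.09~keV for $X(6600)$ and 0.22~keV for $X(6900)$. All of these satisfy our limits. The gap of two orders of magnitude between the fit and the vector-meson-dominance estimate in Ref.~\cite{Bilo} therefore cannot be closed by revising the estimate upward.

For other models it is useful to have limits that depend neither on the resonance mass nor on $m_c$. They follow from replacing $\bar h$ by the maximum of $h$. For a narrow, isolated state and $\delta=0.5$~GeV,
\begin{equation}
\Gamma_{\gaga}\le K\times
\begin{cases}
5.9\ {\rm keV}, & 0^{++},\\
8.7\ {\rm keV}, & 0^{-+},\\
7.0\ {\rm keV}, & 2^{++},\ \Lambda=2 .
\end{cases}
\label{universal}
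\end{equation}
The pointlike-diquark model of Ref.~\cite{KV} gives about 82~keV for the lowest scalar and 15~keV for the lowest tensor (refitted values, as quoted in Ref.~\cite{Chen}). For $K=1$ these exceed Eq.~\eqref{universal} by factors of 14 and 2. That model does satisfy the helicity sum rule. However, that rule constrains only the difference $\sigma_2-\sigma_0$, whereas Eq.~\eqref{sumrule} fixes the size of each wave.

\section{Conclusion and Outlook}
\label{sec:concl}

Analyticity and unitarity limit the two-photon width of an all-charm resonance in terms of one smeared partial wave of $\gaga$ fusion. With leading-order input, the limit for $X(6900)$ is about 6~keV, an order of magnitude below the value extracted from the LbL data. Its resonant LbL signal is then at most about 5\% of the central ATLAS excess. Unless perturbative QCD fails by a large factor at complex energies near 7~GeV, $X(6900)$ is not the origin of that excess.

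The main step left open is to compute $K$. At $O(\alpha_s)$ this requires projecting the known two-loop massive-quark amplitudes \cite{Ajjath} onto $J=0$ and $J=2$. The limits also apply to charmonia and charmonium hybrids. They do not apply to states with light valence quarks, which couple to the light-quark current directly. A diphoton peak near 7~GeV well above the limits of Table~\ref{tab:main}, if seen in future LHC runs, would therefore point to something other than an all-charm hadron.

\appendix

\section{Proof of the residue bound}
\label{app:proof}

We use the orthonormal rational functions of Takenaka and Malmquist \cite{GMR}. The products of unimodular (Blaschke) factors that appear are familiar from dispersive bounds on form factors \cite{BGL}.

Write $T\simeq R_i/(q_i-x)$ near the pole. Equation~\eqref{pole} gives $R_i=2p_ir_i$, so that $|R_i|\ge2M_i^3\Gamma^{(\Lambda)}_{\gaga,i}$. It therefore suffices to show that $|R_i|\le\Delta C_i\bar\rho$.

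The continuation of $\rho=\Im T$ has the pole term $R_i/[2i(q_i-x)]$. The continuation of $\rho_R$ is $\sum_fA_f(x^*)^*A_f(x)$. Comparing the two,
\begin{equation}
R_i=2i\sum_fA_f(q_i^*)^*\,c_{fi}.
\label{A1}
\end{equation}

Let $\mathcal H$ be the span of the functions $1/(x-q_k)$, $k=0,\dots,n$, with the scalar product of $L^2(\mathbb R)$. We take the $q_k$ to be distinct; the case $q_0=q_i$ follows by continuity. The functions
\begin{equation}
\varphi_f(x)=\sqrt{\frac\Delta\pi}\,\frac{A_f(x)}{x-z^*}
\end{equation}
belong to $\mathcal H$ and satisfy $\sum_f|\varphi_f|^2=P_z\rho_R$ on the real axis. By assumption (ii) and the positivity of $\rho$,
\begin{equation}
\sum_f\langle\varphi_f,(1-E)\varphi_f\rangle\le\bar\rho .
\label{A3}
\end{equation}
Here $E\ge0$ is the operator on $\mathcal H$ for which $\langle\varphi,E\varphi\rangle$ is the integral of $|\varphi|^2$ outside the window.

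For any ordering of the poles, the functions
\begin{equation}
e_k(x)=\frac{\sqrt{\gamma_k/\pi}}{x-q_k}\prod_{l<k}\frac{x-q_l^*}{x-q_l}
\end{equation}
form an orthonormal basis of $\mathcal H$, as one verifies by closing the contour. Each $|e_k|^2$ is a normalized Lorentzian. Hence $\langle e_k,Ee_k\rangle=\eta_k$ and $\|E\|\le{\rm tr}\,E=\eta$.

Let $u$ be the basis function of pole $i$ when that pole is placed first, and $v$ the one when it is placed last. Closing the contour in the upper half-plane for $u$ and in the lower half-plane for $v$, we find for every $\varphi\in\mathcal H$
\begin{subequations}
\begin{align}
|\langle u,\varphi\rangle|&=2\sqrt{\pi\gamma_i}\,|\varphi(q_i^*)|,\\
|\langle v,\varphi\rangle|&=\sqrt{\pi/\gamma_i}\;|{\rm Res}_{q_i}\varphi|\,/\,\Pi,
\end{align}
\end{subequations}
where
\begin{equation}
\Pi=\prod_{k\ne i}\frac{|q_i-q_k^*|}{|q_i-q_k|}=\frac{1+g}{|1-g|}\,O_i .
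\end{equation}
Setting $\varphi=u$ gives $|\langle v,u\rangle|=1/\Pi$.

We insert these relations into Eq.~\eqref{A1}, using $|q_i-z|=\Delta(1+g)$ and $|q_i-z^*|=\Delta|1-g|$:
\begin{align}
|R_i|&\le\Delta(1+g)^2O_i\sum_f|\langle u,\varphi_f\rangle|\,|\langle v,\varphi_f\rangle|\nonumber\\
&\le\Delta(1+g)^2O_i\sum_f\langle\varphi_f,Q\varphi_f\rangle ,
\label{A7}
\end{align}
with $Q=\frac12(|u\rangle\langle u|+|v\rangle\langle v|)$. This operator has $\|Q\|=\frac12(1+1/\Pi)$ and ${\rm tr}\,QE=\eta_i$.

The largest possible ratio of $\langle\varphi,Q\varphi\rangle$ to $\langle\varphi,(1-E)\varphi\rangle$ is the norm of $Q^{1/2}(1-E)^{-1}Q^{1/2}$. Since $(1-E)^{-1}\le1+E/(1-\eta)$, this norm is at most
\begin{equation}
\|Q\|+\frac{{\rm tr}\,QE}{1-\eta}=\frac12+\frac1{2\Pi}+\frac{\eta_i}{1-\eta}.
\end{equation}
Together with Eqs.~\eqref{A3} and \eqref{A7}, this gives $|R_i|\le\Delta C_i\bar\rho$ and proves Eq.~\eqref{bound}.

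For $E=0$, the bound on $R_i$ is attained by a single channel with $\varphi$ the leading eigenvector of $Q$. The constant is therefore optimal when the tails are negligible. Its numerical values are given in Table~\ref{tab:C}.

\begin{table}[h]
\centering
\begin{tabular}{c|ccc|ccc|c}
\hline\hline
$M$ [MeV] & $x_i$ & $\gamma_i$ & $\Delta$ & $O_i$ & $\eta_i$ & $\eta$ & $C_i$\\
\hline
6593 & 1881 & 255.6 & 573 & 1.356 & 0.074 & 0.265 & 2.10\\
6847 & 2197 & 86.7 & 642 & 1.358 & 0.021 & 0.255 & 1.42\\
7173 & 2647 & 53.9 & 738 & 1.090 & 0.011 & 0.249 & 1.14\\
\hline
6886 & 2247 & 109.7 & 653 & 1 & 0.026 & 0.175 & 1.21\\
6905 & 2273 & 52.7 & 658 & 1 & 0.012 & 0.160 & 1.10\\
\hline\hline
\end{tabular}
\caption{\label{tab:C} Input to Eq.~\eqref{bound} for $\delta=0.5$~GeV, $x_a=625$ and $x_b=10^4$. All of $x$, $\gamma$ and $\Delta$ are in GeV$^4$.}
\end{table}

\section{Partial waves of $\gaga\to c\bar c$}
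\label{app:born}

The Born cross section for given photon helicities is
\begin{equation}
\frac{d\sigma_\Lambda}{dc}=\frac{2\pi\alpha^2N_cQ_c^4\beta}{s}\sum\frac{|n_{\Lambda\mu}|^2}{(1-\beta^2c^2)^2},
\end{equation}
where the sum runs over the quark helicities and $\mu$ is their difference. Up to phases, the nonzero numerators are
\begin{align}
n_{00}&=\sqrt{1-\beta^2}\,(1\pm\beta),\nonumber\\
n_{20}&=\beta\sqrt{1-\beta^2}\,\sin^2\theta\quad\text{(two states)},\\
n_{2,\pm1}&=\beta\sin\theta\,(1\pm c).\nonumber
\end{align}
The term of $n_{00}$ that is even in $\beta$ has negative parity, and the odd term has positive parity. Equations~\eqref{rho} and \eqref{LO} then give
\begin{equation}
h^J_\Lambda=\beta\sum\bigg|\frac12\int_{-1}^1dc\,\frac{d^J_{\Lambda\mu}(\theta)\,n_{\Lambda\mu}}{1-\beta^2c^2}\bigg|^2 .
\end{equation}
The result is
\begin{subequations}
\begin{align}
h_0^{J-}&=2\beta(1-\beta^2)I_J^2,\qquad h_0^{J+}=\beta^2h_0^{J-},\\
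h_2^{2+}&=\beta^3\big[\tfrac34(1-\beta^2)U^2+\tfrac12V^2\big].
\end{align}
\end{subequations}
Here $I_J$, $U$ and $V$ are the means over $c$ of $P_J$, $(1-c^2)^2$ and $1-c^4$, each divided by $1-\beta^2c^2$. With $\ell={\rm artanh}(\beta)/\beta$,
\begin{align}
I_0&=\ell,\qquad I_2=\frac{(3-\beta^2)\ell-3}{2\beta^2},\nonumber\\
U&=\big[(1-\beta^2)^2\ell-1+\tfrac53\beta^2\big]/\beta^4,\\
V&=\big[1+\tfrac13\beta^2-(1-\beta^4)\ell\big]/\beta^4 .\nonumber
\end{align}
As a check, $h_2^{2+}/h_0^{0+}\to4/15$ at threshold, which is the known nonrelativistic ratio of the $\chi_{c2}$ and $\chi_{c0}$ two-photon widths.

Since $U\le2/3$ and $V\le4/3$, we have $h_2^{2+}\le\beta^3[(1-\beta^2)/3+8/9]\le8/9$. The spin-0 maxima are $h_0^{0+}=0.752$ at $\beta\simeq0.87$ and $h_0^{0-}=1.105$ at $\beta\simeq0.74$. These three numbers give Eq.~\eqref{universal}.

\begin{table}[h]
\centering
\begin{tabular}{c|ccccccc}
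\hline\hline
$s$ [GeV$^2$] & 15 & 20 & 30 & 40 & 60 & 80 & 150\\
\hline
$h_2^{2+}$ & 0.243 & 0.328 & 0.435 & 0.501 & 0.583 & 0.633 & 0.719\\
$h_0^{2+}$ & 0.008 & 0.017 & 0.031 & 0.042 & 0.054 & 0.060 & 0.064\\
$h_0^{0+}$ & 0.629 & 0.722 & 0.750 & 0.721 & 0.644 & 0.577 & 0.428\\
$h_0^{0-}$ & 1.104 & 1.066 & 0.955 & 0.860 & 0.721 & 0.627 & 0.447\\
\hline\hline
\end{tabular}
\caption{\label{tab:h} Born partial waves for $m_c=1.27$~GeV.}
\end{table}

The functions vary slowly (Table~\ref{tab:h}), so their averages can be evaluated by hand. The substitution $x=x_i+\Delta\tan\phi$ turns $P_z\,dx$ into $d\phi/\pi$. For $M=6847$~MeV, the ten-point midpoint rule in $\phi$ has nine nodes above threshold, at $s=30.6$, 39.4, 43.2, 45.8, 47.9, 50.2, 53.3, 58.8 and 79.1~GeV$^2$. It gives
\begin{align}
\bar h_2^{2+}&=0.484,&\bar h_0^{2+}&=0.042,&\bar h_0^{2-}&=0.049,\nonumber\\
\bar h_0^{0+}&=0.615,&\bar h_0^{0-}&=0.716.&&
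\end{align}
Refining the end cells changes these values by less than 0.01. We use $\bar h=0.53$, 0.62, 0.72 and 0.05 for $2^{++}$, $0^{++}$, $0^{-+}$ and $2^{-+}$. The same rule gives $\bar h=0.51$ for $X(6600)$ and $0.55$ for $X(7100)$.

\end{document}
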